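\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Counting harmonic functions by ends]{Counting harmonic functions by ends on graphs with nonnegative curvature outside a finite subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
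Let $G$ be a weighted graph of bounded geometry whose Bakry-\'Emery curvature or Ollivier curvature is nonnegative outside a finite subset. Hua and M\"unch bounded the dimension of the space of bounded harmonic functions on $G$ by the cardinality of a sphere. Under the same hypotheses we prove that this dimension equals the number of non-parabolic ends, or one if there is no such end. Moreover, the Martin boundary of a non-parabolic $G$ is its finite set of ends, and the harmonic functions of any fixed polynomial growth order form a finite dimensional space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Yau \cite{Yau75}, a complete manifold with nonnegative Ricci curvature carries no nonconstant positive harmonic function. If the curvature condition holds only outside a compact set, the bounded harmonic functions still form a finite dimensional space, by Donnelly \cite{Don86}. For nonnegative sectional curvature outside a compact set, Li and Tam \cite{LT87} computed the dimensions of the spaces spanned by bounded and by positive harmonic functions in terms of the ends. They later treated Ricci curvature, assuming that the first Betti number is finite \cite{LT95}, and Pan and Ye \cite{PY26} recently showed that this assumption always holds. For harmonic functions of polynomial growth, see Colding and Minicozzi \cite{CM97} and Tam \cite{Tam98}.

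This paper is concerned with the corresponding questions on graphs. A \emph{weighted graph} $G=(V,E,m,w)$ consists of a locally finite simple graph $(V,E)$, here always infinite and connected, a vertex weight $m:V\to(0,\infty)$ and an edge weight $w:E\to(0,\infty)$. We write $x\sim y$ for adjacency, $d$ for the combinatorial distance, and $B_R(x)$, $S_R(x)$ for closed balls and spheres. The Laplacian is
$$\Delta f(x)=\sum_{y\sim x}q(x,y)(f(y)-f(x)),\qquad q(x,y):=\frac{w(x,y)}{m(x)},$$
and $f$ is harmonic where $\Delta f=0$. For $p\geq0$, let $\HH_p(G)$ be the space of harmonic functions on $V$ which are $O((1+d(x_0,\cdot))^p)$ for a fixed vertex $x_0$. Thus $\HH_0(G)$ consists of the bounded ones. Let $N(G)$ be the number of ends of $G$, and $N^0(G)$ the number of non-parabolic ends, see Subsection~\ref{sub:ends}.

\begin{defi}
$G$ has \emph{bounded geometry} if, for some $C_0$, all vertex degrees are at most $C_0$ and all values of $m$ and $w$ lie in $[C_0^{-1},C_0]$.
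\end{defi}

We consider the Bakry-\'Emery condition $\CD(0,\infty)$ \cite{BE85,LY10} and the Ollivier curvature \cite{Oll09,LLY11,MW19}, see Subsection~\ref{sub:curv}. Much is known when the curvature is nonnegative everywhere. Bounded harmonic functions are then constant \cite{Hua19,JMR19}. Under $\CD(0,\infty)$, volume doubling and the Poincar\'e inequality were proved by Guo, Huang and Huang \cite{GHH26} for unweighted graphs of bounded degree, and by Ding, Liu and Zhou \cite{DLZ26a} for weighted graphs of bounded geometry. Under nonnegative Ollivier curvature, Bai, Cheng and Hua proved polynomial volume growth \cite{BCH26a}, see also \cite{DLZ26b}. For unweighted graphs of bounded degree they deduced that positive harmonic functions are constant and that $\dim\HH_p(G)<\infty$ \cite{BCH26b}.

For graphs of bounded geometry with nonnegative curvature, in either sense, outside a ball $B_{R_0}(x_0)$, Hua and M\"unch \cite{HM22} proved that
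\begin{equation}\label{eq:HM}
N^0(G)\leq\dim\HH_0(G)\leq\sharp S_{R_0+1}(x_0).
\end{equation}
Our main result determines the dimension under the same hypotheses.

\begin{thm}\label{thm:bounded}
Let $G$ be a weighted graph with bounded geometry which, outside a finite subset, satisfies $\CD(0,\infty)$ or has nonnegative Ollivier curvature. Then every bounded harmonic function has a limit along each end, and
$$\dim\HH_0(G)=\max\{1,N^0(G)\}.$$
If $N^0(G)\geq1$, the limits along the non-parabolic ends define an isomorphism $\HH_0(G)\to\R^{N^0(G)}$.
\end{thm}

We also treat unbounded harmonic functions.

\begin{thm}\label{thm:positive}
Let $G$ be as in Theorem~\ref{thm:bounded}, with $N^0(G)\geq1$. There are positive harmonic functions $u_\Pi$, one for each of the finitely many ends $\Pi$, such that every nonnegative harmonic function is uniquely of the form $\sum_\Pi c_\Pi u_\Pi$ with $c_\Pi\geq0$. In particular, the positive harmonic functions span a space of dimension $N(G)$. The Martin compactification of $G$ is its end compactification.
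\end{thm}

\begin{thm}\label{thm:poly}
Let $G$ be as in Theorem~\ref{thm:bounded}. Then $\dim\HH_p(G)<\infty$ for every $p\geq0$.
\end{thm}

Theorem~\ref{thm:bounded} fails, for both curvature notions, if bounded geometry is weakened to bounds on the degrees and two-sided bounds on the rates $q(x,y)$, see Example~\ref{ex}. We do not obtain an explicit bound in Theorem~\ref{thm:poly}.

All three theorems follow from a weak Harnack inequality on the sets which separate an end from the rest of the graph, Theorem~\ref{thm:harnack}. The global results quoted above do not give such an inequality, since they assume the curvature condition on the whole graph. One must also show that two points of such a set, at distance $R$ from $x_0$, are joined by a path of length $O(R)$ which stays at distance comparable to $R$ from $x_0$.

For the Bakry-\'Emery curvature, we localize by an obstacle problem for the operator $\Delta v+\Gamma(v)$ of M\"unch \cite{Mun19}, and obtain barriers on remote balls by induction on the radius. We then cover spheres by boundedly many remote balls. For this we choose linear combinations of resolvents which are constant on the negatively curved set, so that Bochner's inequality holds for them everywhere.

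For the Ollivier curvature, we use neither volume doubling nor a Poincar\'e inequality. The main observation is that the geodesic order seen from $x_0$ is a well-quasi-order. This yields the required paths, and also a subharmonic function which differs from $d(x_0,\cdot)$ by a bounded amount. The latter localizes a two-point maximum principle.

Section~\ref{sec:pre} contains the definitions and the results we quote. The Harnack inequality is proved in Section~\ref{sec:harnack}. In Section~\ref{sec:ends} we deduce the main theorems and give the example.

\section{Preliminaries}\label{sec:pre}

Let $G$ have bounded geometry. Put $q(x,A)=\sum_{y\in A,\,y\sim x}q(x,y)$, and fix $\alpha,D>0$ with $q(x,y)\geq\alpha$ for $x\sim y$ and $q(x,V)\leq D$. We write $\int f=\sum_xm(x)f(x)$ and $|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|$. The notation $X\lesssim Y$ means $X\leq CY$ with $C$ independent of the radii and centers under consideration.

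\subsection{Curvature conditions}\label{sub:curv}
Set
\begin{align*}
2\Gamma(f,g)(x)&=\sum_{y\sim x}q(x,y)(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f),
\end{align*}
and $\Gamma(f)=\Gamma(f,f)$, $\Gamma_2(f)=\Gamma_2(f,f)$. Note that $\Gamma(f)$ is comparable to $|\nabla f|^2$. By \cite[Theorem~2.1]{MW19}, the Ollivier curvature of an edge is
$$\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y): f\text{ is $1$-Lipschitz},\ f(y)-f(x)=1\}.$$

\begin{defi}
Let $K\subset V$. The graph satisfies $\CD(0,\infty)$ outside $K$ if $\Gamma_2(f)(x)\geq0$ for all $f$ and all $x\notin K$. It has nonnegative Ollivier curvature outside $K$ if $\kappa(x,y)\geq0$ whenever $x\sim y$ and $x,y\notin K$.
\end{defi}

We always take $K=B_{R_0}(x_0)$, and write $\rho=d(x_0,\cdot)$, $B_R=B_R(x_0)$, $S_R=S_R(x_0)$. The following two facts will start an induction.

\begin{thm}\label{thm:quoted}
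\begin{enumerate}[(i)]
\item \cite[Theorem~2.5, Proposition~2.10]{HM22} If $G$ satisfies $\CD(0,\infty)$ outside $K$ and $\rho(y_i)\to\infty$, then a subsequence of the rooted graphs $(G,y_i)$ converges to a rooted graph of bounded geometry which satisfies $\CD(0,\infty)$ everywhere. Convergence means that the balls of each fixed radius are eventually isomorphic, with converging weights.
\item \cite[Theorem~1.4]{DLZ26a} A graph of bounded geometry which satisfies $\CD(0,\infty)$ everywhere has polynomial volume growth.
\end{enumerate}
\end{thm}

\subsection{Eigenvalues and resolvents}
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$ on a finite set $\Omega$. We use Barta's inequality:
\begin{equation}\label{eq:barta}
\phi>0\text{ on }V,\quad\Delta\phi\leq-\mu\phi\text{ on }\Omega\quad\Longrightarrow\quad\lambda_1(\Omega)\geq\mu.
\end{equation}
We also have, with $C'$ depending only on $C,k,C_0$,
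\begin{equation}\label{eq:shell}
m(B_r(x))\leq Cr^k\quad\Longrightarrow\quad\lambda_1(B_r(x))\leq C'r^{-4/3}.
\end{equation}
Indeed, divide the ball into about $r^{1/3}$ shells of equal width. For large $r$ one of them at most doubles the volume, and a linear cutoff across this shell is a suitable test function.

For $\lambda>0$, the operator $\JJ_\lambda=\lambda(\lambda-\Delta)^{-1}$ on $\ell^\infty(V)$ preserves positivity and constants, and is symmetric with respect to $m$. It satisfies
\begin{equation}\label{eq:res}
\max_\Omega\JJ_\lambda1_\Omega\geq\frac{\lambda}{\lambda+\lambda_1(\Omega)},
\end{equation}
because a first eigenfunction $\phi\geq0$ with maximum one, extended by zero, has $(\lambda-\Delta)\phi\leq(\lambda+\lambda_1(\Omega))1_\Omega$.

The lower (upper) density of a set $\RR$ of powers of two means that of $\{j:2^j\in\RR\}$. Telescoping the logarithms gives the following.

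\begin{lemma}\label{lem:scales}
Let $M_R>0$ be monotone in $R$ with $|\log M_R|=O(\log R)$, let $\Lambda$ be a power of two, and let $\varepsilon>0$. There is $A$ such that $A^{-1}\leq M_{\Lambda R}/M_{R/\Lambda}\leq A$ for all $R=2^j$ outside a set of upper density at most $\varepsilon$.
\end{lemma}

\subsection{Ends}\label{sub:ends}
The number of infinite components of $\{\rho\geq R\}$ is nondecreasing in $R$, and its limit is $N(G)$. Suppose that $N(G)<\infty$, and fix $R_*>R_0$ at which the limit is attained. For $R\geq R_*$ these components form $N(G)$ decreasing families $(\Pi_R)$, the \emph{ends}. For a given end we write
$$\Sigma_R=\Pi_R\cap S_R,\qquad\Pi=\Pi_{R_*},\qquad\Sigma=\Sigma_{R_*}.$$
The sets $\Pi\setminus\Pi_R$ are finite, and every edge leaving $\Pi_R$ starts in $\Sigma_R$. A \emph{harmonic function on the end} is a function on $\Pi$ which is harmonic on $\Pi\setminus\Sigma$. By exhaustion, every nonnegative function on $\Sigma$ has a minimal nonnegative harmonic extension to the end, which is bounded. Let $h_\Pi$ be the minimal extension of the constant one. The end is \emph{parabolic} if $h_\Pi\equiv1$. The graph has a positive Green's function if and only if $N^0(G)\geq1$.

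\begin{thm}[{\cite[Theorem~4.2, Corollary~4.4]{HM22}}]\label{thm:ext}
If $N^0(G)\geq1$, every function which is harmonic outside a finite set differs from a harmonic function on $V$ by a bounded function. Moreover, $N^0(G)\leq\dim\HH_0(G)$.
\end{thm}

\section{A Harnack inequality on the ends}\label{sec:harnack}

We prove the following theorem, separately for the two curvature notions.

\begin{thm}\label{thm:harnack}
Let $G$ be as in Theorem~\ref{thm:bounded}. Then $N(G)<\infty$, and $m(B_R)$ grows at most polynomially. For each end there are a power of two $\Lambda\geq2$ and a set $\RR$ of powers of two, of positive lower density, with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $R\in\RR$ and all $u$ with $\Delta u=0$ and $0\leq u\leq1$ on $\Pi_{R/\Lambda}\setminus\Pi_{\Lambda R}$,
$$\min_{\Sigma_R}u\leq\delta\quad\Longrightarrow\quad\max_{\Sigma_R}u\leq\varepsilon.$$
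\end{thm}

\subsection{Bakry-\'Emery curvature}
Assume $\CD(0,\infty)$ outside $K$. Given a function $v$, write $s=v(y)-v(x)$ and
\begin{align*}
H(v)(x)&=(\Delta v+\Gamma(v))(x)=\sum_{y\sim x}q(x,y)(s+s^2/2),\\
\LL g(x)&=(\Delta g+2\Gamma(v,g))(x)=\sum_{y\sim x}q(x,y)(1+s)(g(y)-g(x)).
\end{align*}
As in \cite{Mun19}, the advantage of $H$ lies in the exact identities
\begin{equation}\label{eq:bochner}
\LL\Gamma(v)=2\Gamma_2(v)+2\Gamma(v,H(v)),\qquad\LL v=H(v)+\Gamma(v).
\end{equation}
In the next three lemmas, the constants depend only on $C_0$.

\begin{lemma}\label{lem:obstacle}
There is $a_0>0$ with the following property. Let $0\leq f\leq\psi$ be finitely supported, with $f\leq n$ on $V$ and $\psi=0$ on $K$. Let $f$ be $a$-Lipschitz and $\psi$ be $a'$-Lipschitz, where $a'\leq a\leq a_0$. For every $\lambda>0$ there is $v$ with $|\nabla v|\leq1/4$ such that
\begin{gather}
0\leq v\leq\min\{\psi,n\},\qquad H(v)\geq\lambda(v-f)\text{ on $V$, with equality where }v<\psi,\label{eq:obstacle}\\
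\Gamma(v)\lesssim a'^2+\beta n+\Big(\frac{\lambda a}{\lambda+\beta}\Big)^2\quad\text{for all }\beta\geq0.\label{eq:gradv}
\end{gather}
\end{lemma}

\begin{proof}
Define $\widehat H$ like $H$, with $s+s^2/2$ continued linearly outside $[-1/2,1/2]$ to an increasing $C^1$ function. For small $\tau>0$ and $t\in[0,1]$, the map
$$v\mapsto\min\{\psi,\ v+\tau(\widehat H(v)-\lambda(v-tf))\}$$
is an order preserving contraction of $\ell^\infty(V)$ which preserves $\{0\leq v\leq n\}$. Its fixed point depends continuously on $t$, vanishes for $t=0$, and solves \eqref{eq:obstacle} with $\widehat H,tf$ in place of $H,f$. We show that a solution of \eqref{eq:obstacle} with $|\nabla v|\leq1/2$ satisfies \eqref{eq:gradv}. For $\beta=0$ and small $a_0$ this gives $|\nabla v|\leq1/4$, and the lemma follows by continuity in $t$.

Put $\nu=H(v)-\lambda(v-f)$. At a contact point, i.e. where $v=\psi$, all increments $s$ are at most $a'$, and $0\leq\nu\leq H(v)$. Hence $|\nabla v|\lesssim a'$ and $\nu\lesssim a'$ there.

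Let $x$ maximize $Q=\Gamma(v)+\beta v$. It suffices to bound $Q(x)$ by the right side of \eqref{eq:gradv}, so we may assume that $x$ is not a contact point. Then $x\notin K$, and \eqref{eq:bochner} gives, at $x$,
$$0\geq\LL Q\geq2\Gamma(v,\nu)+\Theta,\qquad\Theta:=(2\lambda+\beta)\Gamma(v)-2\lambda\Gamma(v,f)-\beta\lambda n.$$
If $\Theta\leq0$, the bound follows from $\Gamma(v,f)\lesssim a\sqrt{\Gamma(v)}$. If $\Theta>0$, then some $y\sim x$ is a contact point, and
$$\tfrac\alpha2(Q(x)-Q(y))\leq-\LL Q(x)\leq-2\Gamma(v,\nu)(x)\lesssim a'^2.$$
Since $Q(y)\lesssim a'^2+\beta n$, the bound follows again.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are $\varepsilon_0\in(0,1)$ and an integer $L\geq10$ with the following property. Suppose that
\begin{equation}\label{eq:hyp}
1\leq n\leq a_0r,\qquad B_{Lr}(x)\cap K=\emptyset,\qquad\lambda_1(B_r(x))\leq\varepsilon_0n^2r^{-2}.
\end{equation}
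Then $m(B_{8r}(x))\leq e^{4n}m(B_{2r}(x))$. Moreover, there is $0\leq\phi\leq e^{2n}$, supported in $B_{Lr-1}(x)$, with $\phi\geq1/2$ on $B_{8r}(x)$ and
$$\Delta\phi\geq L^{-3}r^{-2}\phi\ \text{ outside }B_{2r}(x),\qquad\Delta\phi\geq-n^2e^{2n}r^{-2}\ \text{ on }V.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:obstacle} with $a=n/r$, $a'=2a/L$, $\lambda=nL^{-3}r^{-2}$ and
$$f=\min\{n,a(2r-d(x,\cdot))_+\},\qquad\psi=a'(Lr-d(x,\cdot))_+.$$
With $\beta=L\lambda$, \eqref{eq:gradv} gives $|\nabla v|\lesssim a/L$. Fix $L$ so large that $|\nabla v|\leq a/36$, and put $\varepsilon_0=1/(5L^3)$. Since $|\nabla v|\leq1/4$,
$$\Delta e^{v/2}\leq\tfrac12e^{v/2}H(v),\qquad\Delta e^{2v}\geq2e^{2v}H(v).$$
If $v<n/2$ on $B_r(x)$, then $H(v)\leq-\lambda n/2$ there, and \eqref{eq:barta} gives $\lambda_1(B_r(x))\geq\lambda n/4$, contrary to \eqref{eq:hyp}. So $v\geq n/2$ somewhere in $B_r(x)$, and hence $v\geq n/4$ on $B_{8r}(x)$.

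The function $\phi=e^{2v}-1$ satisfies $\Delta\phi\geq2\lambda e^{2v}(v-f)$ and $\phi\leq2ve^{2v}$, so it has the stated properties. Since $\int\Delta\phi=0$,
$$\tfrac n4\,m(B_{8r}(x))\leq\int ve^{2v}\leq\int fe^{2v}\leq ne^{2n}m(B_{2r}(x)),$$
which gives the volume estimate.
\end{proof}

The next lemma replaces a dimension term in the curvature condition. The idea of testing $\Gamma_2$ against point masses is taken from \cite{GHH26}. Put
$$\widetilde\Delta v(x)=\sum_{y\sim x}q(x,y)q(y,x)(v(y)-v(x)).$$

\begin{lemma}\label{lem:trace}
If $B_2(x)\cap K=\emptyset$, then $|\widetilde\Delta v(x)|\lesssim\sum_{y\in B_2(x)}\sqrt{\Gamma_2(v)(y)}$ for all $v$.
\end{lemma}

\begin{proof}
At the vertex $x$ one computes
$$2\Delta\Gamma(v,1_x)=q(x,V)\Delta v-\widetilde\Delta v,\quad2\Gamma(v,\Delta1_x)=q(x,V)\Delta v+\widetilde\Delta v,\quad2\Gamma(1_x,\Delta v)=-\Delta^2v.$$
Hence $2\widetilde\Delta v(x)=\Delta^2v(x)-4\Gamma_2(v,1_x)(x)$. Summation by parts gives $m(x)\Delta^2v(x)=\int\Gamma_2(v,1_x)$. The function $\Gamma_2(v,1_x)$ is supported in $B_2(x)$. There the form $\Gamma_2$ is nonnegative, so $|\Gamma_2(v,1_x)|\lesssim\sqrt{\Gamma_2(v)}$ by the Cauchy-Schwarz inequality.
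\end{proof}

\begin{prop}\label{prop:eigen}
There is $C_1$ such that $\lambda_1(B_r(x))\leq C_1r^{-2}$ whenever $r\geq1$ and $\rho(x)\geq C_1r$.
\end{prop}

\begin{proof}
We claim that there are an integer $M\geq40$ and $n_0\geq1$, $0<a_1\leq a_0/10$, depending only on $C_0$, with the following property. If $n_0\leq n\leq a_1r$ and \eqref{eq:hyp} holds at every point of $B:=B_{2Mr}(x)$, then
\begin{equation}\label{eq:step}
\lambda_1(B_{Mr}(x))\leq\varepsilon_0n^2(Mr)^{-2}.
\end{equation}
In the proof of the claim, implicit constants depend only on $C_0$.

For $2\leq k\leq2M$, take a maximal subset of $B_{(k-2)r}(x)$ with mutual distances greater than $4r$. The balls of radius $2r$ about its points are disjoint and lie in $B_{kr}(x)$, and those of radius $8r$ cover $B_{(k+2)r}(x)$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:cover}
m(B_{(k+2)r}(x))\leq e^{4n}m(B_{kr}(x)),\qquad\text{hence}\qquad m(B)\leq e^{4nM}m(B_{2r}(x)).
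\end{equation}
Put $a=10n/r$, $b=10nM$ and $\lambda=a^2/n$. Let $v$ be given by Lemma~\ref{lem:obstacle}, with $b$ in place of $n$, for
$$f=(b-ad(x,\cdot))_+,\qquad\psi=(2b-ad(x,\cdot))_+.$$
Then $|\nabla v|\lesssim a$.

We first show that $|v-f|\lesssim n$. Suppose that $|v-f|(y)>An$ with $A$ large; necessarily $y\in B$. On $B_r(y)$ the function $v-f$ has constant sign and modulus at least $An/2$. By \eqref{eq:obstacle}, either $H(v)\leq-Aa^2/2$ on $B_r(y)$ or $H(v)\geq Aa^2/2$ on $B_r(y)$. Applying \eqref{eq:barta} to $e^v$ or $e^{-v}$, respectively, gives $\lambda_1(B_r(y))\geq(A/2-C)a^2$, contrary to \eqref{eq:hyp}.

Now fix $M\geq40$ so large that $|v-f|\leq b/20$. Then $v\geq0.9b$ on $B_{2r}(x)$. Wherever $v>b/20$ we have $f>0$ and $v<\psi$, so that $H(v)=\lambda(v-f)$ and $|\Delta v|\lesssim a^2$. Put $t_0=b/10$ and $Z=\int_Be^{2v}\geq e^{1.8b}m(B_{2r}(x))$. By \eqref{eq:cover},
\begin{equation}\label{eq:tail}
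\int_Be^{t_0+v}\leq e^{1.5b}m(B_{2r}(x))\leq e^{-0.3b}Z.
\end{equation}

Let $F(t)=(e^t-e^{t_0})_+^2$, and let $\Psi$ be a primitive of $2F-F'=-2e^{t_0}(e^t-e^{t_0})_+$. Put $g=\Gamma(v)$. For an edge $\{y,z\}$ and $s=v(z)-v(y)$, the trapezoidal rule gives
$$F(v(y))(1+s)-F(v(z))(1-s)=\Psi(v(z))-\Psi(v(y))+O(a^3e^{2v(y)}).$$
Multiplying by $w(y,z)(g(z)-g(y))$ and summing over the edges which meet $\{v>t_0\}$, we get
$$\int F(v)\LL g=-\int g\,\Delta\Psi(v)+O(a^5Z).$$
The function $\Delta\Psi(v)$ is supported in $B$, and $|\Delta\Psi(v)|\lesssim a^2e^{t_0+v}$ by Taylor's formula. On $\{v>t_0\}$ we have $|\Gamma(v,H(v))|\lesssim\lambda a^2$. So \eqref{eq:bochner} and \eqref{eq:tail} yield
\begin{equation}\label{eq:hess}
\int F(v)\Gamma_2(v)\lesssim a^4(n^{-1}+a)Z.
\end{equation}

Put $F_1(t)=(e^t-e^{t_0+1})_+$ and $F_2(t)=\int_0^t(F_1')^2$. The function $F_1(v)$ is supported in $B_{Mr}(x)$, and $\int F_1(v)^2\geq Z/2$ by \eqref{eq:tail}. We have $(F_1(t)-F_1(t'))^2\leq(t-t')(F_2(t)-F_2(t'))$, and $F_2(v(z))\lesssim F(v(y))$ whenever $d(y,z)\leq2$. The operator $\widetilde\Delta$ is symmetric for the counting measure. Thus Lemma~\ref{lem:trace} and \eqref{eq:hess} give
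$$\int\Gamma(F_1(v))\lesssim-\sum_zF_2(v(z))\widetilde\Delta v(z)\lesssim\int F(v)\sqrt{\Gamma_2(v)}\lesssim a^2(n^{-1}+a)^{1/2}Z.$$
The right side of \eqref{eq:step} is $\varepsilon_0a^2/(10M)^2$. So the claim holds if $n_0$ is large and $a_1$ is small.

Next, there are $r_0\geq n_0/a_1$ and $R_1>R_0$ such that $\lambda_1(B_{r_0}(y))\leq\varepsilon_0a_1^2$ whenever $\rho(y)\geq R_1$. Otherwise there would be $y_i$ with $\rho(y_i)\to\infty$ and $\lambda_1(B_i(y_i))>\varepsilon_0a_1^2$. In a limit graph from Theorem~\ref{thm:quoted}(i), all balls would then have $\lambda_1\geq\varepsilon_0a_1^2$, contradicting Theorem~\ref{thm:quoted}(ii) and \eqref{eq:shell}.

Fix $n=a_1r_0$. By the claim and induction on $k$, \eqref{eq:hyp} holds whenever $r=M^kr_0$ and $\rho(x)\geq R_1+Lr$; here we use $(L-2)M\geq L$. The other radii are covered by domain monotonicity and the bound $\lambda_1\leq D$.
\end{proof}

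From now on constants may depend on $G$. Call $B_r(x)$ \emph{remote} if $r\geq C_2$ and $\rho(x)\geq C_2r$. By Proposition~\ref{prop:eigen}, we can fix $n$ and $C_2\geq L$ so that \eqref{eq:hyp} holds for all remote balls.

\begin{lemma}\label{lem:local}
Let $B_r(x)$ be remote.
\begin{enumerate}[(i)]
\item If $u\geq0$ and $\Delta u\leq L^{-3}r^{-2}u$ on $B_{Lr}(x)$, then $\min_{B_{8r}(x)}u\geq c(\theta)\min_{B_{\theta r}(x)}u$ for $0<\theta\leq2$, with $c(\theta)>0$, provided $r$ is large in terms of $\theta$.
\item If $\Delta u=0$ and $0\leq u\leq1$ on $B_{2r}(x)$, then $|\nabla u|(x)\lesssim1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\theta=2$, compare $u$ with $e^{-2n}(\min_{B_{2r}(x)}u)\phi$ on $B_{Lr-1}(x)\setminus B_{2r}(x)$, where $\phi$ is from Lemma~\ref{lem:barrier}. The general case follows by iteration over smaller radii.

(ii) Put $g=\Gamma(u)$ and $\ell=r-d(x,\cdot)$. On $B_r(x)$ we have $\Delta g\geq0$ and $\Delta u^2=2g$. Let $y$ maximize $\ell^2g$ on $B_r(x)$, and put $S=g(y)$. We must show that $\ell(y)^2S\lesssim1$. Let $t=\lfloor\eta\ell(y)/L\rfloor$, with a small constant $\eta$ chosen below. If $t<C_2$ there is nothing to prove. Otherwise $B_t(y)$ is remote, and a multiple $\phi$ of its barrier satisfies $\phi\leq1/4$, $\phi(y)\geq c$ and $\Delta\phi\geq-Ct^{-2}$. Consider $P=g+S\phi+Ct^{-2}u^2$ on $B_{Lt}(y)$, where $g\leq(1-\eta)^{-2}S$. At an interior maximum, $\Delta P\leq0$ forces $g\leq S/2$. On $S_{Lt}(y)$ we have $\phi=0$. In either case,
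$$(1+c)S\leq\max P\leq(1-\eta)^{-2}S+Ct^{-2}.$$
For small $\eta$ this gives $S\lesssim t^{-2}$.
\end{proof}

A \emph{$1$-form} is an antisymmetric function $\theta$ on ordered pairs of adjacent vertices. Put $\dv\theta(x)=\sum_{y\sim x}q(x,y)\theta(x,y)$. The following lemma will absorb the errors caused by the failure of the chain rule.

\begin{lemma}\label{lem:div}
We have $\|\JJ_\lambda\dv\theta\|_\infty\to0$ as $\lambda\to0$, uniformly over $1$-forms with $\|\theta\|_\infty\leq1$.
\end{lemma}

\begin{proof}
For fixed $r\geq C_2$, only finitely many balls of radius $r$ are not remote. So the proof of \eqref{eq:cover} gives $m(B_{(j+2)r}(x))\leq e^{4n}m(B_{jr}(x))+C(r)$ for all $x\in V$ and $j\geq2$. As $r$ is arbitrary, $\sup_x\int e^{-\beta d(x,\cdot)}<\infty$ for every $\beta>0$.

Let $\lambda\leq1$ and $k=\JJ_\lambda1_x/m(x)$, so that $\JJ_\lambda f(x)=\int kf$. Then $k>0$, $\int k=1$ and $\Delta k=\lambda(k-1_x/m(x))$. In particular, $\log k$ is Lipschitz. Since $|\Delta f|\leq D$ for $1$-Lipschitz $f$, we also have $\int k\,d(x,\cdot)\leq D/\lambda$. By summation by parts and Jensen's inequality,
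$$\int\Gamma(k,\log k)=\lambda\Big(\log k(x)-\int k\log k\Big)\leq\beta D+\lambda\log\Big(C_0\int e^{-\beta d(x,\cdot)}\Big).$$
Hence the left side tends to zero with $\lambda$, uniformly in $x$. Finally, by the Cauchy-Schwarz inequality,
\[|\JJ_\lambda\dv\theta(x)|\leq\sum_{\{y,z\}\in E}w(y,z)|k(y)-k(z)|\lesssim\Big(\int\Gamma(k,\log k)\Big)^{1/2}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:covering}
For every $\eta>0$, the sphere $S_R$ is covered by at most $C(\eta)$ balls of radius $\eta R$ centered in $S_R$.
\end{prop}

\begin{proof}
We may assume that $\eta$ is small. Put $r=\lfloor\eta R/6\rfloor$ and $\lambda=L^{-3}r^{-2}$. Suppose that, for arbitrarily large $R$, there are $x_1,\dots,x_\ell\in S_R$ with mutual distances greater than $6r$. It suffices to bound $\ell$. Below, the constants in $\lesssim$ do not depend on $\ell$.

Let $f_j=\min\{1,(2-d(x_j,\cdot)/r)_+\}^2$ and $k=\sharp B_{R_0+1}$, and assume $\ell\geq5k$. The vectors $c\in\R^\ell$ for which $\sum c_j\JJ_\lambda f_j$ vanishes on $B_{R_0+1}$ form a subspace of codimension at most $k$. The orthogonal projection $P$ onto it has a diagonal entry, say $P_{11}$, which is at least $1-k/\ell$. Then $c=Pe_1/P_{11}$ has $c_1=1$ and $|c|^2=1/P_{11}$. Hence $|c_j|\leq\delta:=\sqrt{k/(\ell-k)}$ for $j\neq1$. Set
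$$f=2\delta+\sum_jc_jf_j,\qquad u=\JJ_\lambda f,\qquad v=\log u.$$
Both $f$ and $u$ take values in $[\delta,2]$, and $u=2\delta$ on $B_{R_0+1}$. On $K$ we have $\Gamma(u)=0$, and so $2\Gamma_2(u)=\Delta\Gamma(u)\geq0$. The same applies to $v$. Thus $\Gamma_2(u)\geq0$ and $\Gamma_2(v)\geq0$ on all of $V$.

It follows that $(\lambda-\Delta)\Gamma(u)\leq\lambda(2\Gamma(u,f)-\Gamma(u))\leq\lambda\Gamma(f)$, and hence $|\nabla u|\lesssim1/r$. By \eqref{eq:res}, $u\gtrsim1$ at some point of $B_r(x_1)$, and therefore on a ball of radius comparable to $r$ about it. Lemma~\ref{lem:local}(i) gives $u\gtrsim1$ on $B:=B_{2r}(x_1)$. By the maximum principle for $\lambda-\Delta$ outside $B$, we get $\JJ_\lambda1_B\lesssim u$. For large $R$ we have $\Gamma(f)/f\lesssim r^{-2}(\delta+1_B)$, so
\begin{equation}\label{eq:source}
\JJ_\lambda(\Gamma(f)/f)\lesssim r^{-2}u.
\end{equation}

Now fix $\ell$ and let $R\to\infty$; the constants in $O(\cdot)$ may depend on $\ell$. Call a function \emph{negligible} if it equals $\dv\theta+O(r^{-5})$ for a $1$-form $\theta=O(r^{-4})$, uniformly on $V$. Write $\equiv$ for equality modulo such functions. Multiplication by $u$ preserves this class, as one sees on replacing $\theta(x,y)$ by $\frac12(u(x)+u(y))\theta(x,y)$.

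Put $g=\Gamma(v)$ and $s=v(y)-v(x)=O(r^{-1})$. Then $\Delta u/u=H(v)+\xi$ with $\xi=O(r^{-3})$, and both $g$ and $\Delta v$ are $O(r^{-2})$. The functions
\begin{gather*}
\sum_{y\sim x}q(x,y)(e^s-1-s)(g(y)-g(x))=\sum_{y\sim x}q(x,y)\frac{s^2}2(g(y)-g(x))+O(r^{-5}),\\
2\Gamma(v,\xi)(x)=\sum_{y\sim x}q(x,y)s\,(\xi(x)+\xi(y))-2\xi(x)\Delta v(x)
\end{gather*}
are negligible. Since $\Delta(ug)(x)=g(x)\Delta u(x)+u(x)\sum_yq(x,y)e^s(g(y)-g(x))$, we obtain from \eqref{eq:bochner}
\begin{align*}
\Delta(ug)&\equiv g\Delta u+u\LL g\geq g\Delta u+2u\Gamma(v,H(v))\equiv\lambda(u-f)g-2\lambda u\Gamma(v,f/u)\\
&\equiv\lambda(ug+fg-2\Gamma(v,f))\geq\lambda(ug-\Gamma(f)/f).
\end{align*}
By Lemma~\ref{lem:div}, $ug\leq\JJ_\lambda(\Gamma(f)/f)+o(r^{-2})$. With \eqref{eq:source} and $u\geq\delta$, this gives $|\nabla v|\lesssim1/r$ for large $R$. Therefore
$$1\lesssim u(x_1)\leq e^{C/\eta}u(x_0)=2\delta e^{C/\eta},$$
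which bounds $\ell$.
\end{proof}

Distinct infinite components of $\{\rho\geq R\}$ contain points of $S_{2R}$ at distance greater than $2R$ from each other. Hence $N(G)<\infty$. By the volume estimate of Lemma~\ref{lem:barrier}, the volume of a remote ball is polynomially bounded in its radius. So Proposition~\ref{prop:covering} also shows that $m(B_R)$ grows at most polynomially.

The next lemma is a discrete version of an argument with $L^2$ harmonic forms on manifolds, cf. \cite[Section~6]{LT95} and \cite[Sections~2--3]{PY26}.

\begin{lemma}\label{lem:connected}
For each end and all large $R$, any two points of $\Sigma_R$ are joined by a sequence in $\Sigma_R$ whose consecutive distances are at most $4$.
\end{lemma}

\begin{proof}
Call a $1$-form $\theta$ \emph{closed} if on each ball $B_2(x)$ it equals $df(y,z)=f(z)-f(y)$ for some $f$. If also $\dv\theta=0$, then $f$ is harmonic on $B_1(x)$. The function $|\theta|^2(x)=\frac12\sum_yq(x,y)\theta(x,y)^2$ then satisfies $\Delta|\theta|^2(x)=2\Gamma_2(f)(x)\geq0$ for $x\notin K$. If in addition $\theta\in\ell^2(E,w)$ and $|\theta|^2=0$ on $K$, then $\theta=0$ by the maximum principle. So the closed, divergence free $\ell^2$ forms span a finite dimensional space.

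Suppose that $\Sigma_R$ is the union of nonempty sets $\Sigma',\Sigma''$ at distance greater than $4$. Let $\theta_R$ equal $d1_{\Pi_R}$ on the edges which meet $\Sigma'$, and zero elsewhere. This form is closed, since no ball of radius $2$ meets both sets. Consider a closed path which runs along a geodesic from $x_0$ to $\Sigma'$, then within $\Pi_R$ to $\Sigma''$, and along a geodesic back to $x_0$. The sum of $\theta_R$ along it is one.

If this happens for infinitely many $R$, choose a sequence of such radii so that each closed path lies inside the next sphere. The periods of the forms $\theta_R$ along these paths make a triangular matrix with unit diagonal. Subtract from each $\theta_R$ its projection onto the $\ell^2$ closure of $\{df:f\text{ finitely supported}\}$. The resulting forms are closed and divergence free, and have the same periods. So they are linearly independent, a contradiction.
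\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack} for the Bakry-\'Emery curvature]
Take $\Lambda=2$, and let $\RR$ consist of all powers of two. Put $r=\lfloor\eta R\rfloor$, with $\eta$ so small that $B_{2r}(x)$ is remote and $B_{Lr}(x)\subset\Pi_{R/2}\setminus\Pi_{2R}$ for $x\in\Sigma_R$ and large $R$. Suppose that $u(x)>\varepsilon$ for some $x\in\Sigma_R$. By Lemma~\ref{lem:local}(ii), $u\geq\varepsilon/2$ on $B_{c\varepsilon r}(x)$. By Lemma~\ref{lem:local}(i), $u\geq c(\varepsilon)$ on $B_{8r}(x)$. By Proposition~\ref{prop:covering} and Lemma~\ref{lem:connected}, every point of $\Sigma_R$ is reached from $x$ in a bounded number of steps of length at most $6r$ within $\Sigma_R$. Applying Lemma~\ref{lem:local}(i) at each step bounds $\min_{\Sigma_R}u$ from below in terms of $\varepsilon$.
\end{proof}

\subsection{Ollivier curvature}
Assume that $G$ has nonnegative Ollivier curvature outside $K$. Let $f$ be $a$-Lipschitz, and suppose that some geodesic from $x$ to $y$ avoids $K$. Summing along this geodesic gives
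\begin{equation}\label{eq:O}
f(y)-f(x)=a\,d(x,y)\quad\Longrightarrow\quad\Delta f(y)\leq\Delta f(x).
\end{equation}

Write $x\preceq y$ if $\rho(y)=\rho(x)+d(x,y)$, and $\up x=\{y:x\preceq y\}$. This is a partial order. A set $A$ is an \emph{up-set} if $\up x\subset A$ for all $x\in A$, and complements of up-sets are \emph{down-sets}. A \emph{ray} will mean a geodesic ray from $x_0$. For an up-set $A$, the function $\rho-1_A$ is $1$-Lipschitz. Put $\Phi_A=\Delta(\rho-1_A)$. Then $|\Phi_A|\leq D$, and $\Phi_A=\Delta\rho-q(\cdot,A)$ outside $A$. By \eqref{eq:O},
\begin{equation}\label{eq:mono}
x\preceq y,\quad x\notin K,\quad1_A(x)=1_A(y)\quad\Longrightarrow\quad\Phi_A(y)\leq\Phi_A(x).
\end{equation}

We first need a local version of the growth theorem of \cite{BCH26a,DLZ26b}. The proof uses an ordered geodesic tree, as in \cite{BCH26a}.

\begin{lemma}\label{lem:growth}
There is $k$ such that $m(B_r(o))\lesssim r^k$ for $r\geq1$, whenever $o=x_0$ or $B_r(o)\cap K=\emptyset$.
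\end{lemma}

\begin{proof}
In this proof, define $\preceq$ and $\Phi_A$ using $d(o,\cdot)$ in place of $\rho$. Enumerate $V$. The lexicographically first geodesics from $o$ form a spanning tree. Let $o=y_0,\dots,y_\ell$, $\ell\leq r$, be a branch. Let $A_i$ be the up-set generated by those children of $y_j$, $j<i$, which are enumerated before $y_{j+1}$. By lexicographic minimality, $A_i$ contains neither $y_i$ nor any descendant of $y_i$ in the tree. So for $i>R_0$, \eqref{eq:mono} gives
$$\Phi_{A_{i+1}}(y_{i+1})\leq\Phi_{A_{i+1}}(y_i)\leq\Phi_{A_i}(y_i).$$
The second inequality has a gap of at least $\alpha$ unless $y_{i+1}$ is the first child of $y_i$. Hence all but at most $R_0+1+2D/\alpha$ steps of a branch go to a first child. The number of such branches is polynomial in $r$.
\end{proof}

The next lemma says that $\preceq$ is a well-quasi-order. Its proof uses the minimal bad sequence argument of Nash-Williams \cite{NW63}.

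\begin{lemma}\label{lem:wqo}
Every sequence in $V$ has a $\preceq$-nondecreasing subsequence. Every nonempty family of down-sets has a minimal member.
\end{lemma}

\begin{proof}
Call an infinite sequence $(b_i)$ \emph{bad} if $b_i\not\preceq b_j$ for all $i<j$. It suffices to show that there is none. The first assertion then follows from Ramsey's theorem. The second follows because points chosen from the successive differences of a strictly decreasing sequence of down-sets form a bad sequence.

Suppose that a bad sequence exists. Choose one in which each $\rho(b_i)$ is as small as possible, given $b_1,\dots,b_{i-1}$. The $b_i$ are distinct and differ from $x_0$. Choose $p_i\sim b_i$ with $p_i\preceq b_i$. If a subsequence $p_{i_1},p_{i_2},\dots$ were bad, then so would be $b_1,\dots,b_{i_1-1},p_{i_1},p_{i_2},\dots$, contrary to minimality. By Ramsey's theorem we may therefore pass to a subsequence with $p_1\preceq p_2\preceq\cdots$ and $p_1\notin K$.

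Put $A_i=\up b_1\cup\dots\cup\up b_i$. Then $b_{i+1}\notin A_i$, and $p_j\notin A_i$ for $j\geq i$. By \eqref{eq:mono},
$$\Phi_{A_{i+1}}(p_{i+1})\leq\Phi_{A_i}(p_{i+1})-\alpha\leq\Phi_{A_i}(p_i)-\alpha$$
for all $i$. This contradicts $|\Phi_A|\leq D$.
\end{proof}

An \emph{ideal} is an infinite down-set $I$ in which any two points have a common upper bound. A \emph{cell} is a set $Q=I\cap\up z$, where $I$ is an ideal and $z\in I\setminus K$ satisfies
\begin{equation}\label{eq:cell}
\Phi_{V\setminus I}(z)<\alpha+\inf_{I\setminus K}\Phi_{V\setminus I}.
\end{equation}
Every point of $Q$ lies on a ray which stays in $Q$ from that point on, and each set $Q\cap\{\rho\geq R\}$ is connected.

\begin{lemma}\label{lem:cells}
Finitely many cells cover all but finitely many vertices.
\end{lemma}

\begin{proof}
Otherwise, let $I$ be a minimal down-set which cannot be covered in this way. It is infinite, and it is not a union of two smaller down-sets. Since it differs from $(I\setminus\up x)\cup(I\setminus\up y)$ for all $x,y\in I$, it is an ideal. Choose $z$ as in \eqref{eq:cell}. Then $I$ is the union of a cell and the smaller down-set $I\setminus\up z$, a contradiction.
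\end{proof}

In particular $N(G)<\infty$, and $\Pi_R=\Pi\cap\{\rho\geq R\}$ for each end and all large $R$.

\begin{prop}\label{prop:paths}
For each end and all large $R$, any two points of $\Sigma_R$ are joined by a path of length $O(R)$ in $\{\rho\geq R-1\}$.
\end{prop}

\begin{proof}
Let $Q=I\cap\up z$ be a cell. We claim that if $x\sim y$ are in $Q$ and $x\preceq x'\in Q$, then there is $y'\in Q$ with $y\preceq y'$ and $d(x',y')\leq1$. If $y\preceq x'$, take $y'=x'$. Otherwise $x$ and $x'$ lie outside $A=(V\setminus I)\cup\up y$. By \eqref{eq:mono} and \eqref{eq:cell},
$$\Phi_A(x')\leq\Phi_A(x)\leq\Phi_{V\setminus I}(x)-\alpha\leq\Phi_{V\setminus I}(z)-\alpha<\Phi_{V\setminus I}(x').$$
So $x'$ has a neighbour in $I\cap\up y$, which proves the claim.

Now let $x,y\in Q$ lie in $\{|\rho-R|\leq1\}$. Follow a ray from $x$ to a point $x'\in Q\cap S_{3R}$. Apply the claim successively to the edges of a geodesic from $z$ to $y$, starting with $z\preceq x'$. This gives a path of length at most $R+1$ from $x'$ to some $y'\succeq y$. Then descend from $y'$ to $y$. We have joined $x$ to $y$ by a path of length $O(R)$ in $\{\rho\geq R-1\}$.

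Call two of the cells from Lemma~\ref{lem:cells}, $Q$ and $Q'$, \emph{linked} if infinitely many points of $Q$ are within distance one of $Q'$. By Lemma~\ref{lem:wqo}, infinitely many of these points lie on one ray $\gamma$, which eventually stays in $Q$. We show that $d(\gamma(t),Q')\leq1$ for all large $t$. For any up-set $A$, the function $1_A$ is eventually constant along $\gamma$, so $\Phi_A(\gamma(t))$ converges by \eqref{eq:mono}. Now $1_{Q'}$ is a difference of the indicators of two up-sets. Hence $1_{Q'}(\gamma(t))$ is eventually constant and $\Delta1_{Q'}(\gamma(t))$ converges. If $\gamma$ is eventually outside $Q'$, then $\Delta1_{Q'}(\gamma(t))=q(\gamma(t),Q')$. This is at least $\alpha$ infinitely often, and so it is positive for all large $t$, as required.

For large $R$, two of the cells which contain equal or adjacent vertices of $\{\rho\geq R\}$ are linked. As $\Pi_R$ is connected, any two of the cells which meet it are joined by a chain of linked cells, of bounded length. Concatenating the paths constructed above proves the proposition.
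\end{proof}

We shall use \eqref{eq:O} in the form of a two-point maximum principle, in the spirit of \cite{IL90}.

\begin{lemma}\label{lem:two}
Let $\omega\in C^{1,1}([0,\infty))$ satisfy $\omega'\geq0$ and $0\leq\omega''\leq b$. Suppose that $(x,y)$ maximizes $f(y')-h(x')-\omega(d(x',y'))$ over $(x',y')\in B_1(x)\times B_1(y)$, and that some geodesic from $x$ to $y$ avoids $K$. Then $\Delta f(y)\leq\Delta h(x)+4Db$.
\end{lemma}

\begin{proof}
Normalize $f(y)=h(x)=0$, and put $t=d(x,y)$, $a=\omega'(t)$. On $B_1(x)\times B_1(y)$,
$$f(y')-a\,d(x',y')\leq h(x')-at+2b.$$
Define the $a$-Lipschitz function
$$\phi(z)=\max_{y'\in B_1(y)}\big(f(y')-2b\,1_{\{y'\neq y\}}-a\,d(z,y')\big).$$
Then $\phi(x)=-at$ and $\phi(y)\geq0$, so $\phi(y)=0$. Moreover, $\phi\geq f-2b$ on $B_1(y)$ and $\phi-\phi(x)\leq h+2b$ on $B_1(x)$. By \eqref{eq:O},
\[\Delta f(y)-2Db\leq\Delta\phi(y)\leq\Delta\phi(x)\leq\Delta h(x)+2Db.\qedhere\]
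\end{proof}

\begin{prop}\label{prop:sigma}
There is a $1$-Lipschitz function $\sigma$ with $\Delta\sigma\geq0$ on $V$ and $\sup_V|\sigma-\rho|<\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cells}, it suffices to find, for each ideal $I$, a $1$-Lipschitz subharmonic function $\sigma_I$ such that $\rho-\sigma_I$ is bounded above on $I$. One then takes the maximum of finitely many of them. Choose $y_1\preceq y_2\preceq\cdots$ in $I$ such that every point of $I$ is below some $y_i$.

Fix an integer $k\geq1$. By Lemma~\ref{lem:growth} and \eqref{eq:shell}, there is $\ell=\ell_k$ such that $3\ell\,\lambda_1(B_{\ell-1}(y_i))\leq1/k$ for all large $i$. Let $\phi_i\geq0$ be a first Dirichlet eigenfunction of this ball with maximum $3\ell$, extended by zero. Then $\Delta\phi_i\geq-1/k$. Put
$$g_i(x)=\max_{z\in B_\ell(y_i)}(\phi_i(z)-d(x,z)).$$
A maximizer $z$ satisfies $\phi_i(z)\geq\ell$, so it lies in $B_{\ell-1}(y_i)$. On a geodesic from $x$ to $z$ we have $g_i\geq g_i(x)$. If $g_i(x)>g_i(x_0)+R_0$, this geodesic therefore avoids $K$, and Lemma~\ref{lem:two} with $\omega(t)=t$ gives $\Delta g_i(x)\geq-1/k$. Hence the $1$-Lipschitz function
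$$f_i=\max\{g_i-g_i(x_0),R_0\}$$
satisfies $\Delta f_i\geq-1/k$ on $V$ and $f_i(x_0)=R_0$. If $z_i$ is a maximizer for $x_0$, then $f_i(x)\geq\rho(x)$ for all $x\preceq z_i$. Pass to a subsequence along which $z_i$ is nondecreasing and $f_i$ converges pointwise to some $f^k$. Then $\Delta f^k\geq-1/k$, and $f^k\geq\rho$ on the down-set $I_k$ generated by these $z_i$.

By Lemma~\ref{lem:wqo}, there is a minimal down-set $I'$ which contains $I_k$ for infinitely many $k$. Consider only these $k$. For $x\in I'$, the smaller down-set $I'\setminus\up x$ contains $I_k$ for only finitely many $k$, so $x\in I_k$ for all large $k$. Thus a subsequential limit $\sigma_I$ of the $f^k$ is $1$-Lipschitz and subharmonic, and $\sigma_I\geq\rho$ on $I'$.

Finally, fix one $k$ with $I_k\subset I'$. Since $d(y_i,z_i)\leq\ell_k$, we have $\sigma_I(y_i)\geq\rho(y_i)-2\ell_k$ for infinitely many $i$. The function $\rho-\sigma_I$ is nondecreasing for $\preceq$, so it is at most $2\ell_k$ on $I$.
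\end{proof}

By Taylor's formula, for any $a$-Lipschitz $f$ and any $t\in\R$,
\begin{equation}\label{eq:square}
\Delta(t-f)_+^2\leq-2(t-f)_+\Delta f+Da^2.
\end{equation}
This will produce cutoff functions for the next lemma. The lemma is an analytic counterpart of coupling by change of measure \cite{ATW06}, a method applied to graphs in \cite{Zho26,BCH26b}.

\begin{lemma}\label{lem:weak}
Let $r,A,n\geq1$, $\chi:V\to[0,\infty)$ and $u:V\to[0,1]$. Suppose that every $x$ with $\chi(x)<1$ satisfies
$$\Delta\chi(x)\leq Ar^{-2},\qquad B_{2r}(x)\cap K=\emptyset,\qquad-Ar^{-2}\leq\Delta u\leq Ar^{-2}u\ \text{ on }B_{2r}(x).$$
If $\chi(x_1)=0$, $d(x_1,y_1)\leq r$ and $u(y_1)\leq e^{-n}$, then $u(x_1)\leq C\sqrt{A/n}$, with $C$ depending only on $C_0$.
\end{lemma}

\begin{proof}
Put $g=-\log(u+e^{-n})\leq n$, $\theta=C'\sqrt{An}/r$ with $C'$ large, and $\omega(t)=\theta t+nr^{-2}(t-r)_+^2$. For $0<\eta\leq r^{-2}$, let
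$$F(x,y)=g(y)+nu(x)-n\chi(x)-\eta\rho(x)-\omega(d(x,y)).$$
We claim that $F\leq n$. This is clear if $\chi(x)\geq1$ or $d(x,y)\geq2r$. It also holds for $x=y$, since $t\mapsto nt-\log(t+e^{-n})$ is convex and at most $n$ at $t=0$ and $t=1$. The set $\{F>n\}$ is finite. If it is nonempty, $F$ therefore has a maximum at some $(x,y)$ with $\chi(x)<1$ and $0<d(x,y)<2r$. Lemma~\ref{lem:two} gives $\Delta g(y)\lesssim Anr^{-2}$, with a constant independent of $C'$.

On the other hand, put $s_z=g(y)-g(z)$ for $z\sim y$. By maximality, $s_z\geq\theta$ for a neighbour $z$ which is closer to $x$. Hence
$$\Delta g(y)=\sum_{z\sim y}q(y,z)(e^{s_z}-1-s_z)-\frac{\Delta u(y)}{u(y)+e^{-n}}\geq\frac{\alpha\theta^2}2-Ar^{-2}.$$
For large $C'$ this is a contradiction, and the claim follows. Evaluating at $(x_1,y_1)$ and letting $\eta\to0$ gives $nu(x_1)\leq\log2+\theta r$.
\end{proof}

Lemma~\ref{lem:weak} can be iterated along a path of length $O(r)$ on which $\chi=0$. A positive lower bound for $u$ at one endpoint then gives a positive lower bound at the other, independent of $r$.

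\begin{proof}[Proof of Theorem~\ref{thm:harnack} for the Ollivier curvature]
It remains to prove the inequality. Fix an end. By Lemmas~\ref{lem:scales} and \ref{lem:growth}, there is a set $\RR$ of positive lower density on which $m(\Pi\cap B_{4R})\lesssim m(\Pi\cap B_R)$. Let $R\in\RR$ be large, and put $r=\lfloor R/100\rfloor$ and $\Omega_T=\Pi_{R/2}\cap B_{TR}$.

We first show that $\lambda_1(\Omega_4)\lesssim R^{-2}$. The function $f=(\sigma-\max_{B_{R_*}}\sigma)_+1_\Pi$ is subharmonic. Since $\sigma-\rho$ is bounded, every point of $\Pi$ is within bounded distance of an edge along which $f$ changes by at least $1/2$. With $\zeta=\min\{1,(2R-\rho)_+/(R-1)\}$, we get
$$m(\Pi\cap B_R)\lesssim\int\zeta\,\Gamma(f)\leq\frac12\int\zeta\,\Delta f^2=-\frac12\int\Gamma(\zeta,f^2)\lesssim m(\Pi\cap B_{2R}\setminus B_R).$$
A linear cutoff supported in $\Omega_4$ and equal to one on $\Pi\cap B_{2R}\setminus B_R$ now gives the eigenvalue bound.

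Next we construct a cutoff function. Put $\lambda=R^{-2}$ and $v=\JJ_\lambda1_{\Omega_4}$. Then $0\leq v\leq1$ and $-\lambda\leq\Delta v\leq\lambda v$. By \eqref{eq:res}, $v\gtrsim1$ somewhere in $\Omega_4$. The function $\chi_0=(2-8\sigma/R)_+^2$ vanishes on $\{\rho\geq R/3\}$ and is at least one on $\{\rho\leq R/9\}$. By \eqref{eq:square}, $\Delta\chi_0\lesssim R^{-2}$.

Fix $T\geq4$ such that the paths from Proposition~\ref{prop:paths} between points of $\Sigma_R$ lie in $\Omega_T$. Any two points of $\Omega_T$ are joined by a path of length $O(R)$ in $\{\rho\geq R/3\}$: descend to $\Sigma_{R/2}$ and apply Proposition~\ref{prop:paths} there. So Lemma~\ref{lem:weak}, applied to $v$ and $\chi_0$, gives $v\geq b$ on $\Omega_T$, with $b>0$ independent of $R$.

For $t>5R$, the function $\xi=(t-\sigma)_+^2/(t-5R)^2$ dominates $1_{\Omega_4}$. By \eqref{eq:square},
$$v\leq\JJ_\lambda\xi=\xi+\lambda^{-1}\JJ_\lambda\Delta\xi\leq\xi+\frac{DR^2}{(t-5R)^2}.$$
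Hence there is a power of two $\Lambda\geq16$, independent of $R$, such that $v\leq b/2$ on $\{\rho\geq\Lambda R/4\}$. Let
$$\bar v(x)=\max_y\big(v(y)-d(x,y)/r\big).$$
This function is $r^{-1}$-Lipschitz and dominates $v$, and the maximizers lie in $B_r(x)$. So $\bar v\leq b/2$ on $\{\rho\geq\Lambda R/2\}$, and Lemma~\ref{lem:two} gives $\Delta\bar v\geq-\lambda$ on $\{\rho>R/9\}$. Put
$$\chi=\chi_0+4(1-\bar v/b)_+^2.$$
Then $\chi=0$ on $\Omega_T$. On $\{\chi<1\}$ we have $R/9<\rho<\Lambda R/2$ and, by \eqref{eq:square}, $\Delta\chi\lesssim R^{-2}$.

Finally, let $u$ be as in the theorem, and redefine it as zero outside $\Pi_{R/\Lambda}\setminus\Pi_{\Lambda R}$. If $\chi(x)<1$, the ball $B_{2r+1}(x)$ is contained in this set or disjoint from it. So $u$ is harmonic on $B_{2r}(x)$. Lemma~\ref{lem:weak}, iterated along the paths of Proposition~\ref{prop:paths}, proves the theorem.
\end{proof}

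\section{Ends and harmonic functions}\label{sec:ends}

Let $G$ be as in Theorem~\ref{thm:bounded}. From here on the curvature enters only through Theorem~\ref{thm:harnack}. The passage from a Harnack inequality on the ends to dimension formulas is modelled on \cite{LT87,LT95}. Since our inequality requires an upper bound on a whole annulus, we have to select good scales, as in \cite{CM97,Kle10}.

Fix an end $\Pi$, with $\Lambda$ and $\RR$ from Theorem~\ref{thm:harnack}. Let $\VV(\Pi)$ be the space of harmonic functions on the end which vanish on $\Sigma$. For $u\in\VV(\Pi)$ put $\|u\|_R=\max_{\Sigma_R}|u|$. By the maximum principle, $|u|\leq\|u\|_R$ on $\Pi\setminus\Pi_R$, so $\|u\|_R$ is nondecreasing in $R$.

\begin{prop}\label{prop:limit}
Every bounded harmonic function on the end has a limit at infinity.
\end{prop}

\begin{proof}
Otherwise we may normalize $\liminf u=0$ and $\limsup u=1$. The maximum principle between the sets $\Sigma_R$ gives $\min_{\Sigma_R}u\to0$ and $\max_{\Sigma_R}u\to1$. For small $\eta>0$, the function $(u+\eta)/(1+2\eta)$ then contradicts Theorem~\ref{thm:harnack} with $\varepsilon=1/2$.
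\end{proof}

If $\Pi$ is parabolic and $u$ is harmonic on the end and bounded below, then
\begin{equation}\label{eq:min}
\inf_\Pi u=\min_\Sigma u,
\end{equation}
because $u-\inf_\Pi u\geq(\min_\Sigma u-\inf_\Pi u)h_\Pi$ by the minimality of $h_\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The limits exist by Proposition~\ref{prop:limit}. A nonconstant harmonic function $u$ on $V$ which is bounded below does not attain its infimum. So \eqref{eq:min} shows that
\begin{equation}\label{eq:inf}
\inf_Vu\text{ is the lower limit of $u$ along some non-parabolic end.}
\end{equation}
If $N^0(G)=0$, then $\HH_0(G)$ therefore consists of the constants. Otherwise \eqref{eq:inf}, applied to $\pm u$, shows that the map $\HH_0(G)\to\R^{N^0(G)}$ is injective. It is surjective by the dimension bound in Theorem~\ref{thm:ext}.
\end{proof}

\begin{prop}\label{prop:unique}
The nonnegative functions in $\VV(\Pi)$ are the nonnegative multiples of one function $p_\Pi\neq0$. It is bounded if and only if $\Pi$ is non-parabolic.
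\end{prop}

\begin{proof}
A nonzero nonnegative function in $\VV(\Pi)$ is positive exactly on $\Pi_{R_*+1}$. To obtain one, solve the Dirichlet problem with data zero on $\Sigma$ and one on $\Sigma_R$, normalize at a fixed point of $\Pi_{R_*+1}$, and take a subsequential limit.

We show that every such function $u$ has polynomial growth. Let $g$ be the minimal Green's function of $\Pi\setminus\Sigma$, so that $\Delta g(\cdot,x)=-1_x/m(x)$. Then $g(x,x)\lesssim\rho(x)$, since effective resistance is at most the resistance of a path to $\Sigma$. By minimality, $u(x)g(y,x)\leq u(y)g(x,x)$. Multiply by $w(y,z)$ and sum over the edges $\{y,z\}$ with $y\in\Pi\setminus\Sigma$ and $z\in\Sigma$. This gives
\begin{equation}\label{eq:uh}
u(x)h_\Pi(x)\lesssim\rho(x),
\end{equation}
which settles the parabolic case.

In the non-parabolic case put $M_R=\max_{\Sigma_R}h_\Pi$. By minimality $M_R=\sup_{\Pi_R}h_\Pi$, so $M_R$ is nonincreasing. The flux of $h_\Pi$ through the edges entering $\Pi_R$ is nonzero and independent of $R>R_*$, and the values of $h_\Pi$ at adjacent vertices are comparable. Hence $M_R\gtrsim1/\sharp S_R$. By Lemma~\ref{lem:scales} and Theorem~\ref{thm:harnack}, applied to $h_\Pi/M_{R/\Lambda}$, we get $\min_{\Sigma_R}h_\Pi\gtrsim1/\sharp S_R$ on a set of radii of positive lower density. For these radii, \eqref{eq:uh} bounds $\|u\|_R$ by a power of $R$. Every large radius $R'$ is followed by such an $R\leq(R')^C$, so $\|u\|_R$ is polynomially bounded for all $R$.

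Now let $u_1,u_2\in\VV(\Pi)$ be nonzero and nonnegative. Put $u_3=u_1-tu_2\geq0$, where $t=\inf u_1/u_2$ on $\Pi_{R_*+1}$, and suppose that $u_3\neq0$. By Lemma~\ref{lem:scales}, infinitely many $R\in\RR$ satisfy $\|u_i\|_{\Lambda R}\lesssim\|u_i\|_R$ for both $i=2$ and $i=3$. For these $R$, Theorem~\ref{thm:harnack} gives
$$\max_{\Sigma_R}\frac{u_3}{u_2}\lesssim\min_{\Sigma_R}\frac{u_3}{u_2}.$$
By the maximum principle, the values of $u_3/u_2$ on $\Pi_{R_*+1}\setminus\Pi_R$ lie between this minimum and maximum. Letting $R\to\infty$ gives $\inf u_3/u_2>0$, contrary to the choice of $t$. So $u_1=tu_2$.

If $\Pi$ is non-parabolic, we can take $p_\Pi=1-h_\Pi$. If $\Pi$ is parabolic, a bounded $p_\Pi$ would contradict \eqref{eq:min} for $-p_\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For non-parabolic $\Pi$, let $u_\Pi\in\HH_0(G)$ have limit one along $\Pi$ and zero along the other non-parabolic ends. For parabolic $\Pi$, extend $p_\Pi$ by zero. By Theorem~\ref{thm:ext} there is a harmonic function $u_\Pi$ on $V$ such that $u_\Pi-p_\Pi$ is bounded. By Proposition~\ref{prop:limit} and Theorem~\ref{thm:bounded}, we can subtract a bounded harmonic function so that $u_\Pi$ tends to zero along all non-parabolic ends. These $N(G)$ functions are linearly independent, and they are positive by \eqref{eq:inf}.

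Let $u\geq0$ be harmonic on $V$. On each end, subtracting the minimal extension of $u|_\Sigma$ leaves a nonnegative function in $\VV(\Pi)$, which is $c_\Pi p_\Pi$ for some $c_\Pi\geq0$. Hence $u-\sum_{\Pi\text{ parabolic}}c_\Pi u_\Pi$ is bounded, with nonnegative limits along the non-parabolic ends. Theorem~\ref{thm:bounded} gives the representation of $u$.

Let $\mathcal G$ be the minimal Green's function of $G$, and let $y_i\to\infty$ in an end $\Pi$. The Martin kernels $\mathcal G(\cdot,y_i)/\mathcal G(x_0,y_i)$ are locally uniformly bounded. Let $u$ be a subsequential limit. By minimality, $u\lesssim h_{\Pi'}$ on every end $\Pi'\neq\Pi$. If $\Pi'$ is non-parabolic, then $h_{\Pi'}$ tends to its infimum $t<1$, and $t=0$ because $(h_{\Pi'}-t)/(1-t)\geq h_{\Pi'}$. So in all cases $u_{\Pi'}$ does not occur in the representation of $u$. Thus the kernels converge to $u_\Pi/u_\Pi(x_0)$, and different ends give different limits.
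\end{proof}

\begin{lemma}\label{lem:compact}
For every $\varepsilon>0$ there is $k_0$ with the following property. If $R_1,R_2\in\RR$ are large and $R_2\geq\Lambda R_1$, then $\|u\|_{R_1}\leq3\varepsilon\|u\|_{\Lambda R_2}$ on a subspace of $\VV(\Pi)$ of codimension at most $k_0$.
\end{lemma}

\begin{proof}
Consider harmonic measures with zero boundary values on $\Sigma$. For $x\in\Sigma_{R_2}$, let $\mu_x$ be the one on $\Sigma_{\Lambda R_2}$. For $x\in\Sigma_{R_1}$, let $\nu_x$ be the one on $\Sigma_{R_2}$. They have mass at most one, and they reproduce $u(x)$ for $u\in\VV(\Pi)$. Fix one measure $\mu$ of the first family and one measure $\nu$ of the second. With $\delta$ from Theorem~\ref{thm:harnack}, $\mu(A)\leq\delta$ implies $\mu_x(A)\leq\varepsilon$ for all $x$, and likewise for $\nu$.

The set $A_x=\{z:\mu_x(z)>\mu(z)/\delta\}$ has $\mu(A_x)\leq\delta$, so $\mu_x(A_x)\leq\varepsilon$. The operator
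$$Tu(x)=\sum_{z\notin A_x}\mu_x(z)u(z)$$
from $L^2(\mu)$ to $L^2(\nu)$ has Hilbert-Schmidt norm at most $1/\delta$. Hence its norm is at most $\varepsilon\sqrt\delta$ on a subspace of codimension at most $k_0=\lceil\varepsilon^{-2}\delta^{-3}\rceil$. Let $u\in\VV(\Pi)$ restrict to an element of this subspace, with $\|u\|_{\Lambda R_2}\leq1$. Then $A=\{|Tu|>\varepsilon\}$ has $\nu(A)\leq\delta$, and so $\nu_x(A)\leq\varepsilon$. We have $|u|\leq1$ on $A$ and $|u|\leq2\varepsilon$ on $\Sigma_{R_2}\setminus A$. Integrating against $\nu_x$ gives $\|u\|_{R_1}\leq3\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The functions in $\HH_p(G)$ which vanish on the finite set $V\setminus\bigcup_\Pi(\Pi\setminus\Sigma)$ form a subspace of finite codimension. So it suffices to bound, for each end, the dimension $k$ of a finite dimensional space $W\subset\VV(\Pi)$ of functions which are $O(\rho^p)$. For large $R$, $\|\cdot\|_R$ is a norm on $W$. Its unit balls $X_R$ decrease, and $\vol X_R\geq c_WR^{-pk}$.

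Let $\varepsilon<1/12$, and suppose that $k\geq2k_0$. For $R_1,R_2$ as in Lemma~\ref{lem:compact}, put $X=X_{R_1}$ and $X'=X_{\Lambda R_2}$. There is a subspace $W'\subset W$ of codimension $k_0$ with $X'\cap W'\subset3\varepsilon X$. By convexity,
$$X\supset\tfrac12X'+\tfrac1{6\varepsilon}(X'\cap W').$$
By the Brunn-Minkowski inequality, $X'\cap W'$ has the largest volume among the sections of $X'$ parallel to $W'$. Integrating over $W/W'$, we obtain
$$\vol X'\leq2^k(3\varepsilon)^{k-k_0}\vol X\leq(12\varepsilon)^{k/2}\vol X.$$
There is $\gamma>0$, depending only on $\RR$ and $\Lambda$, such that for large $j$ one can find at least $\gamma j$ disjoint intervals $[R_1,\Lambda R_2]$ of this kind below $2^j$. Letting $j\to\infty$ gives $2^{-p}\leq(12\varepsilon)^{\gamma/2}$. Choose $\varepsilon$ so that this fails. Then $k<2k_0$.
\end{proof}

We close by showing that the bounds on the weights cannot be omitted from Theorem~\ref{thm:bounded}.

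\begin{example}\label{ex}
On $\Z^2$ put $m(i,j)=2^i$ and $w(x,y)=\min\{m(x),m(y)\}$. The rate $q$ is $1/2$ for a step to the left and $1$ in the other three directions. As $\Delta$ commutes with translations, this graph satisfies $\CD(0,\infty)$ and has nonnegative Ollivier curvature.

Take two copies. For each $i\leq0$, replace the two edges $\{(i,0),(i,1)\}$ by edges of the same weight which join $(i,0)$ in either copy to $(i,1)$ in the other. The resulting graph $G$ is the double cover branched at one face. Far from this face it is locally isomorphic to the weighted $\Z^2$, so both curvature conditions hold outside a finite set. It has one end, because a large loop around the origin exchanges the copies.

The random walk drifts to the right, so it changes copies only finitely often. The probability that it ends up in the first copy is a bounded harmonic function of the starting point. This function tends to one along the positive horizontal axis of the first copy, and to zero along that of the second. Thus $N(G)=1$ and $\dim\HH_0(G)\geq2$.
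\end{example}

\end{document}
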